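\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ra}{\rightarrow}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec}}

\title[K3 surfaces of large degree over function fields]{Density of
rational points on K3 surfaces of large degree over function fields}
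\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every even degree up to $258$, and in further degrees up to $682$, we
construct non-isotrivial K3 surfaces over complex function fields with
geometric N\'eron-Severi rank one and Zariski-dense rational points.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $F=\bC(B)$ be the function field of a complex curve. Campana's
conjectures \cite{Ca} predict that the rational points of a K3 surface over
$F$ become Zariski dense after a finite extension. This is known when the
surface has an elliptic fibration or infinitely many automorphisms
\cite{BT}, but a surface of geometric N\'eron-Severi rank one has neither.

Hassett and Tschinkel \cite{HT} found the first non-isotrivial examples of
rank one with dense rational points. They are very general pencils of
degree $2,4,\ldots,18$. Karzhemanov \cite{Kar} has proposed an example of
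degree $22$, and we know of none of higher degree. The existence of
examples of large degree is posed as an open problem in \cite{HT}. The
difficulty noted there is that the moduli space $\cK_{2d}$ of polarized K3
surfaces of degree $2d$ is of general type for $2d>122$ \cite{GHS}, so that
no rational curve passes through its very general point.

We prove:

\begin{theo}
\label{theo:main}
Let $B$ be a complex curve, $F=\bC(B)$, and $2d$ an even integer with
$2\le 2d\le 258$. There is a non-isotrivial K3 surface over $F$ whose
geometric N\'eron-Severi group is generated by a polarization of degree
$2d$, and whose $F$-rational points are Zariski dense.
\end{theo}

This range contains every degree for which $\cK_{2d}$ is not known to be of
general type, and extends well into the general type range.
Theorem~\ref{theo:degrees} gives further degrees, the largest being $682$.
We do not obtain all degrees; see Section~\ref{sect:limit}.

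\

The examples are K3-fibered threefolds with trivial canonical class. We
glue two pencils of low degree along a common fiber $X$ and smooth the
union. The very general fibers of the two pencils have N\'eron-Severi
lattices of rank nine. Inside $\NS(X)$ these lattices meet in a line, whose
generator can have large degree, and only this line survives the smoothing.

Such smoothings go back to Kawamata and Namikawa \cite{KN}, Tyurin
\cite{Ty}, and Lee \cite{Lee}. The pencils are building blocks in the sense
of \cite{Kov} and \cite{CHNP}, and Hashimoto and Sano \cite{HS} studied
non-projective gluings. The idea of making sections by attaching rational
curves in Noether-Lefschetz fibers is taken from \cite{HT}. There the
sections move in one-parameter families. Ours have expected dimension zero,
which calls for a different density argument.

Section~\ref{sect:deform} collects the deformation theory we need.
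Sections~\ref{sect:k3} and \ref{sect:pencil} construct $X$ and the two
pencils, and Section~\ref{sect:smooth} smooths their union. Density is
proved in Section~\ref{sect:sections}, and the degrees are computed in
Section~\ref{sect:examples}.

\section{Deformation theory}
\label{sect:deform}

We work with complex analytic spaces. Let $\Delta$ be a disc with
coordinate $s$, which we shrink when necessary. A property holds at a
{\em very general} point of a curve if it holds outside a countable set.

Let $Y_1$ and $Y_2$ be smooth projective rational threefolds, each
containing a K3 surface $X$ as an anticanonical divisor with trivial normal
bundle. The normal crossing variety $W_0=Y_1\cup_X Y_2$ is $d$-semistable
and has trivial dualizing sheaf. The sequence
$$0\ra \cO_{W_0}\ra \cO_{Y_1}\oplus\cO_{Y_2}\ra \cO_X\ra 0$$
gives $H^1(\cO_{W_0})=H^2(\cO_{W_0})=0$. Thus Theorem 4.2 of \cite{KN}
applies; as explained in \cite[\S 2]{HS}, $W_0$ need not be projective.

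\begin{theo}[Kawamata-Namikawa]
\label{theo:KN}
There are a complex manifold $\cW$ and a proper flat morphism
$\cW\ra\Delta$ with central fiber $W_0$, whose other fibers $W_s$ are
smooth.
\end{theo}

By the vanishing above and the exponential sequence, every line bundle on
$W_0$ extends to $\cW$.

Let $\Gamma\subset W_0$ be a connected nodal curve of arithmetic genus
zero. Since $K_{\cW}\cdot\Gamma=0$, the dimension of the Douady space of
$\cW$ at $[\Gamma]$ is at least
\begin{equation}
\label{eq:chi}
\chi(\cN_{\Gamma/\cW})=-K_{\cW}\cdot\Gamma+(\dim\cW-3)\chi(\cO_\Gamma)=1.
\end{equation}
Small deformations of $\Gamma$ are connected nodal curves, so each of them
lies in a fiber of $\cW\ra\Delta$.

We also use two theorems of Fujiki \cite{Fu1}, \cite{Fu2}. Suppose that
$\cW\ra\Delta$ is Moishezon, i.e., bimeromorphic to a projective morphism.
Then, after shrinking $\Delta$, the relative Douady space has countably
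many irreducible components, and each is proper over $\Delta$.

\section{K3 surfaces}
\label{sect:k3}

We begin with a standard application of Betti coordinates (cf.\ \cite{CMZ}).

\begin{lemm}
\label{lemm:betti}
Consider an elliptic K3 surface with zero section $C$ and a section $P$ of
infinite order. The points at which some nonzero multiple of $P$ meets $C$
transversally are dense in $C$ for the Euclidean topology.
\end{lemm}

\begin{proof}
Over a small disc in the base with smooth fibers, a basis of periods
identifies each fiber with $\bR^2/\bZ^2$. Then $P$ defines a real-analytic
map $\beta$ from the disc to $\bR^2/\bZ^2$. Constant maps correspond to
holomorphic local sections, so the kernel of $d\beta$ is a complex
subspace. Hence at each point $d\beta$ is zero or invertible.

If $\beta$ were constant, its value would be fixed by the monodromy. The
monodromy fixes no nonzero vector of $\bR^2$, because the surface has
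$b_1=0$. Its fixed subgroup in $\bR^2/\bZ^2$ is therefore finite, and $P$
would be torsion. So $d\beta$ is invertible on a dense open set. In this
set the points where $\beta$ is rational are dense, and at each of them a
multiple of $P$ meets $C$ transversally.
\end{proof}

Next we define the surfaces along which we shall glue. Let $E_8$ be the
positive definite root lattice, with form $\langle\,,\rangle$, simple roots
$\alpha_1,\ldots,\alpha_8$, and fundamental weights
$\omega_1,\ldots,\omega_8$. We number them as in \cite{Bou}: the nodes
$1,3,4,5,6,7,8$ form a chain, and $2$ is joined to $4$. Put
$$\rho=\sum\omega_j,\qquad \mu_j=\langle\mu,\alpha_j\rangle,\qquad
q(\mu)=\tfrac12\left(|\rho+\mu|^2-|\rho|^2\right).$$
A vector $\mu$ is dominant if all $\mu_j\ge0$. Fix
\begin{equation}
\label{eq:data}
\lambda=\omega_i+\omega_j\ \ (2\le i\le j\le 6),\quad
\mu \text{ dominant},\quad d:=11+q(\lambda)-q(\mu)\ge1,
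\end{equation}
and set
$$\delta=\rho+\lambda+\alpha_1+\alpha_7+2\alpha_8,\qquad h=\rho+\mu,\qquad
2n=6+|\delta|^2+|h|^2.$$
Note that $|\delta|^2=|\rho+\lambda|^2+16$.

Let $N=\langle 2n\rangle\oplus E_8(-1)^{\oplus2}$. We write its elements as
$(k;x,y)$, with square $2nk^2-|x|^2-|y|^2$, and call $k$ the {\em level}.
Define
$$H=(1;h,h),\qquad C_j=(0;-\alpha_j,0),\qquad C'_j=(0;0,-\alpha_j),$$
and two primitive sublattices of rank nine,
$$\Lambda_1=\{(k;x,kh)\},\qquad \Lambda_2=\{(k;kh,y)\}.$$
Then
\begin{equation}
\label{eq:meet}
\Lambda_1\cap\Lambda_2=\bZ H,\qquad H^2=6+|\delta|^2-|h|^2=2d.
\end{equation}

\begin{prop}
\label{prop:X}
There is a K3 surface $X$ with $\NS(X)=N$ on which $H$ is ample. Moreover:
\begin{enumerate}
\item every curve has level $\ge0$, and the irreducible curves of level
zero are sixteen smooth rational curves with classes $C_j$, $C'_j$;
\item a class $D=(1;x,y)$ with $x,y$ dominant and $D^2\ge0$ is nef, and if
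$D^2>0$ then every curve orthogonal to $D$ has level zero;
\item no class of level one is a sum of two classes with $h^0\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D=(1;x,y)$ have $D^2\ge0$, and let $r$ be a class of square $-2$ and
level $k\ge1$. By the Cauchy-Schwarz inequality,
$$(D\cdot r-2nk)^2\le(2n-D^2)(2nk^2+2).$$
The right side is less than $(2nk+1)^2$, and less than $(2nk)^2$ when
$D^2\ge2$. So $D\cdot r\ge0$, with strict inequality when $D^2>0$. Since
$h$ is strictly dominant, $H$ is orthogonal to no class of square $-2$.

The lattice $N$ embeds primitively in $U^{\oplus3}\oplus
E_8(-1)^{\oplus2}$. By surjectivity of the period map, there is an $X$ with
$\NS(X)=N$ and $H$ ample. Its effective classes of square $-2$ are those of
positive level, and those of level zero that are sums of the $C_j$ and
$C'_j$. It follows that $(1;0,0)$ is nef and that (2) holds.

An irreducible curve of level zero has square $-2$, so its class is a sum
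of the $C_j$ and $C'_j$. These sixteen classes cannot be decomposed
further, which gives (1). Effective divisors of level zero do not move,
which gives (3).
\end{proof}

We need four classes of level one in $\Lambda_1$:
$$
\begin{array}{l|r|rrrrrrrr}
D & D^2 & \multicolumn{8}{c}{D\cdot C_j-\lambda_j,\quad j=1,\ldots,8}\\
\hline
A=(1;\delta,h) & 6 & 3&1&0&1&1&0&1&4\\
Z=A-(C_2+\cdots+C_6)+C_8 & 0 & 2&2&1&0&1&1&1&2\\
D_3=A-C_1 & -2 & 5&1&-1&1&1&0&1&4\\
D_6=A+C_1-C_7-C_8 & -2 & 1&1&1&1&1&-1&2&5
\end{array}
$$
Each has intersection number $h_j>0$ with $C'_j$. Let $J$ be the set of
$j\in\{3,6\}$ with $\lambda_j=0$. For $j=3,6$ put $G_j=D_j-C_j$ if $j\in J$,
and $G_j=D_j$ otherwise. Then
\begin{equation}
\label{eq:decomp}
3A-2\sum_{j\in J}C_j=Z+G_3+G_6+\sum_{2\le j\le7,\ j\notin J}C_j.
\end{equation}

\begin{prop}
\label{prop:models}
On $X$ the following hold.
\begin{enumerate}
\item $G_3$ and $G_6$ are classes of smooth rational curves.
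\item $|Z|$ is an elliptic pencil with section $C_7$, and all components of
its fibers have classes in $\Lambda_1$.
\item $|A|$ maps $X$ birationally onto a cubic section $\bar X$ of a smooth
quadric $Q\subset\bP^4$. The only singularities of $\bar X$ are ordinary
double points, the images of the $C_j$ with $j\in J$.
\end{enumerate}
\end{prop}

\begin{proof}
By the table, $G_j$ has square $-2$ and meets the sixteen curves of level
zero nonnegatively. It is effective of level one, so $G_j=G+E$ with $G$
irreducible and $E$ a sum of those sixteen curves. If $E\neq0$ then
$G^2=-2-2G_j\cdot E+E^2<-2$, which is impossible. This proves (1).

The class $Z$ is primitive, nef and isotropic, so it defines an elliptic
pencil. We have $Z\cdot C_7=1$. Each fiber has exactly one component of
level one, and it has multiplicity one. The other components are among the
$C_j$, since $Z\cdot C'_j>0$. This proves (2).

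The class $A$ is nef, and the curves orthogonal to it are the disjoint
curves $C_j$, $j\in J$. If $E$ were an elliptic curve with $E\cdot A\le2$,
then $h^0(A-E)\ge2$ by Riemann-Roch, contradicting
Proposition~\ref{prop:X}(3). By \cite{SD}, $|A|$ therefore contracts these
$C_j$ and embeds the resulting surface as the intersection of a quadric and
a cubic. A singular irreducible quadric has an equation $x_0x_1=x_2x_3$ or
$x_0x_1=x_2^2$. Either would express $A$ as a sum of two classes with
$h^0\ge2$. Hence the quadric is smooth.
\end{proof}

\section{Pencils of K3 surfaces}
\label{sect:pencil}

\begin{defi}
\label{defi:block}
Let $X$ be a K3 surface. An {\em elliptic block} with fiber $X$ consists of
a smooth projective rational threefold $V$ containing $X$ as an
anticanonical divisor, and a curve $Z\subset X$, such that
\begin{enumerate}
\item the image $\Lambda$ of $\Pic(V)$ is a proper primitive sublattice of
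$\NS(X)$;
\item $|\cN_{X/V}|$ is an elliptic pencil, and all components of its fibers
have classes in $\Lambda$;
\item $Z$ is a very general member of this pencil.
\end{enumerate}
\end{defi}

Since $H^1(\cO_V)=0$, the system $|-K_V|$ is a net without base points. Its
members containing $Z$ form a pencil with base locus $Z$. Blowing up gives
$$\pi:Y=\mathrm{Bl}_ZV\ra\bP^1,$$
with anticanonical fibers $X_b$; we put $X_0=X$. We often denote the block
by $Y$. The exceptional divisor is $Z\times\bP^1$, and it has degree $-1$
on each section $\{z\}\times\bP^1$.

Let $C\subset X$ be a section of the elliptic pencil. We say that $C$ is
{\em constant} in $Y$ if there are a prime divisor $S\subset Y$ with
$S|_X=C$, and a birational morphism $S\ra C\times\bP^1$ over $\bP^1$ that
is the identity on $C$. This morphism is an isomorphism outside a finite
subset of $C\times(\bP^1\setminus\{0\})$.

\begin{prop}
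\label{prop:makeblock}
The surface $X$ of Proposition~\ref{prop:X} is the fiber of elliptic blocks
$Y_1$ and $Y_2$ with lattices $\Lambda_1$ and $\Lambda_2$. The curve $C_7$
is constant in $Y_1$ and meets the base curve $Z_2$ of $Y_2$.
\end{prop}

\begin{proof}
Blow up $Q$ at the nodes of $\bar X$. The proper transform of $\bar X$ is
$X$. It is anticanonical, and its normal bundle is the left side of
(\ref{eq:decomp}).

Now blow up, one after another, the curves other than $Z$ on the right side
of (\ref{eq:decomp}), ending with $C_7$. At each step the proper transform
of $X$ is isomorphic to $X$ and anticanonical. The exceptional divisor
restricts on it to the curve blown up, and this class is subtracted from
the normal bundle. So in the resulting threefold $V$ the normal bundle of
$X$ has class $Z$. The image of $\Pic(V)$ is generated by $A$, $G_3$, $G_6$
and $C_2,\ldots,C_7$. It contains $D_3$ and $D_6$, hence $C_1$ and $C_8$,
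and so equals $\Lambda_1$. This defines $Y_1$.

Let $S\subset Y_1$ be the proper transform of the exceptional divisor over
$C_7$. Then $S|_X=C_7$, so a general fiber of $S\ra C_7$ has degree one
over $\bP^1$. Thus $C_7$ is constant.

Exchanging the two copies of $E_8$ in the construction gives $Y_2$, and
$Z_2\cdot C_7=h_7>0$.
\end{proof}

We now determine the very general fiber of a block. The proof is an
infinitesimal Noether-Lefschetz argument, in the spirit of \cite{CGGH}.

\begin{prop}
\label{prop:NL}
Let $Y$ be an elliptic block. An integral cohomology class on a smooth
fiber of $\pi$ that remains algebraic on all nearby fibers lies in
$\Lambda$. In particular, the geometric generic fiber has N\'eron-Severi
group $\Lambda$, and the period map of $\pi$ is not constant.
\end{prop}

\begin{proof}
By analytic continuation we may assume that the fiber is $X$. Let
$\Lambda'\subset H^2(X,\bZ)$ consist of the classes that remain algebraic
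near $[X]$ in the whole plane $|-K_V|$. Any other class remains algebraic
along only finitely many lines through $[X]$. As $Z$ is very general, it
suffices to prove $\Lambda'=\Lambda$. Note that the elements of $\Lambda'$
remain algebraic along every path of smooth members of $|-K_V|$.

Transport $v\in\Lambda'$ along a path of smooth fibers of $\pi$, obtaining
line bundles $L_b$ on $X_b$. We claim that $L_b|_Z$ does not depend on $b$.

Regard $X_b$ as a divisor in $V$, with normal bundle $\cN$. Let
$e\in H^2(X_b,\cN^*)$ be the obstruction to extending $L_b$ to the
subscheme $2X_b$. A tangent vector $u\in H^0(X_b,\cN)$ to $|-K_V|$ gives a
first-order deformation
$$X_u\subset V\times\Spec\,\bC[\epsilon],$$
whose projection to $V$ factors through $2X_b$. Up to sign, the product
$ue\in H^2(\cO_{X_b})$ is the obstruction to extending $L_b$ to $X_u$. It
vanishes because $v\in\Lambda'$. This holds for all $u$, so $e=0$ by Serre
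duality.

Thus $L_b$ extends to $2X_b$. Since $H^1(\cO_{X_b})=0$, the pull-back of
this extension is the only extension of $L_b$ to $X_u$. When $u$ is tangent
to our pencil, $X_u$ contains $Z\times\Spec\,\bC[\epsilon]$, which maps to
$2X_b$ through $Z$. So $b\mapsto L_b|_Z$ has derivative zero everywhere,
proving the claim.

Let $g$ be a monodromy transformation of $\pi$. By the claim, $v-gv$ is
trivial on $Z$. The group $\Pic(X)$ is countable and $Z$ is very general,
so $v-gv$ is trivial on the generic fiber of $|Z|$. It is therefore a
combination of fiber components, and lies in $\Lambda$.

The lattice $\Lambda$ is fixed by $g$, and it is nondegenerate because it
contains an ample class. Hence if $v$ is orthogonal to $\Lambda$ then
$v=gv$ for all $g$. By the invariant cycle theorem \cite[4.1.1]{De}, $v$
then comes from $H^2(Y,\bQ)$, whose image is $\Lambda\otimes\bQ$. So $v=0$.
As $\Lambda$ is primitive, $\Lambda'=\Lambda$. The last assertion follows
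from $\Lambda\neq\NS(X)$.
\end{proof}

\begin{coro}
\label{coro:finite}
Let $D\subsetneq Y$ be a closed algebraic subset. For all but finitely many
$b$, every curve in $D\cap X_b$ has class in $\Lambda$.
\end{coro}

\begin{proof}
The irreducible curves in the geometric generic fiber of $D$ have classes
in $\Lambda$. For all but finitely many $b$, their specializations are
exactly the irreducible curves in $D\cap X_b$.
\end{proof}

\begin{coro}
\label{coro:teeth}
Let $C$ be constant in $Y$, with associated divisor $S$. Let $T\subset S$
be the set of points at which $S$ is met transversally by a smooth rational
curve $R$, lying in a smooth fiber of $\pi$, with $[R]\notin\Lambda$. Then
$T$ is dense in $S$ for the Euclidean topology.
\end{coro}

\begin{proof}
The period map is not constant, so the $b$ with $\NS(X_b)\neq\Lambda$ are
dense in $\bP^1$ \cite{Og}. For all but finitely many $b$, the curve
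$S|_{X_b}$ is a section of the elliptic pencil $|Z|$ on $X_b$; take it as
zero section. Apply Corollary~\ref{coro:finite} to the preimage of the
discriminant of $V\ra\bP^2$. After discarding finitely many more $b$, all
fiber components of $|Z|$ on $X_b$ have classes in $\Lambda$.

The Mordell-Weil group of $X_b$ then surjects onto the torsion-free group
$\NS(X_b)/\Lambda$. When the latter is nonzero, there is a section none of
whose nonzero multiples has class in $\Lambda$. Now use
Lemma~\ref{lemm:betti}.
\end{proof}

\section{Smoothing two pencils}
\label{sect:smooth}

In this section and the next, $\pi_i:Y_i\ra\bP^1$, $i=1,2$, are elliptic
blocks with the same fiber $X$, lattices $\Lambda_i$, and base curves
$Z_i$. We assume
$$\Lambda_1\cap\Lambda_2=\bZ H,\qquad H\text{ ample},\qquad H^2=2d.$$
Let $\cW\ra\Delta$ be given by Theorem~\ref{theo:KN}. The class $H$ extends
to both $Y_i$, hence to a line bundle $\cH$ on $\cW$. Consider the smooth
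surface
$$\cB=\{t_1t_2=s\}\subset\bP^1\times\bP^1\times\Delta,$$
with fibers $B_s\simeq\bP^1$ for $s\neq0$. Let $o$ be the node of $B_0$.

\begin{prop}
\label{prop:smooth}
The maps $\pi_1$ and $\pi_2$ extend to a morphism $\pi:\cW\ra\cB$ over
$\Delta$, smooth along $X=\pi^{-1}(o)$. Moreover:
\begin{enumerate}
\item $\cW\ra\Delta$ is Moishezon, and there is a line bundle $\cA$ on
$\cW$ that is big on each $W_s$, $s\ne0$;
\item for very general $s$, the generic fiber of $W_s\ra B_s$ is a
non-isotrivial K3 surface with geometric N\'eron-Severi group $\bZ H$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F_1$ be a line bundle on $\cW$ that restricts to $\pi_1^*\cO(1)$ on
$Y_1$ and is trivial on $Y_2$. Then $F_2=F_1(-Y_2)$ is trivial on $Y_1$ and
restricts to $\pi_2^*\cO(1)$ on $Y_2$. The sequence
$$0\ra\cO_{Y_2}(-X)\ra F_1|_{W_0}\ra\cO_{Y_1}(X)\ra0$$
gives $H^1(W_0,F_1)=0$, and likewise $H^1(W_0,F_2)=0$. So $F_i$ has a
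section $a_i$ on $\cW$ whose divisor on $W_0$ is $\pi_i^{-1}(\infty)$.
Choose sections $y_i$ of $\cO_{\cW}(Y_i)$ defining $Y_i$, with $y_1y_2=s$,
and put
$$t_1=a_2y_2/a_1,\qquad t_2=a_1y_1/a_2.$$
Numerator and denominator have no common zero on $W_0$, so these are
morphisms to $\bP^1$, and $t_1t_2=s$. Up to a scalar, $t_i$ equals $\pi_i$
on $Y_i$, and it vanishes on the other component. Along $X$ the functions
$t_1,t_2$ are local equations of $Y_2,Y_1$, so $\pi=(t_1,t_2,s)$ is smooth
there.

A power $\cH^k$ is relatively very ample over a neighborhood $U$ of $o$.
Let $\cA$ be its twist by the pull-back of a sufficiently ample line bundle
on $\cB$. The sections of $\cA$ embed $\pi^{-1}(U)$ and define a map that
is bimeromorphic onto its image. This proves (1).

Take $U$ to be a polydisc, and trivialize the cohomology of the fibers over
it. A class that is algebraic on all these fibers lies in
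$\Lambda_1\cap\Lambda_2=\bZ H$, by Proposition~\ref{prop:NL}. Every other
class is algebraic only over a proper analytic subset of $U$, which
contains at most countably many of the annuli $B_s\cap U$. So for very
general $s$, the very general fiber of $W_s\ra B_s$ has N\'eron-Severi
group $\bZ H$. The same then holds for the geometric generic fiber.

Suppose the period map were constant on uncountably many of these annuli.
It would be killed by $t_1\partial/\partial t_1-t_2\partial/\partial t_2$
on all of $U$, and so be constant along $t_2=0$. This contradicts
Proposition~\ref{prop:NL}.
\end{proof}

\section{Deforming sections}
\label{sect:sections}

Let $\cD_1,\cD_2,\ldots$ be the irreducible components of the relative
Douady space of $\cW\ra\Delta$ that dominate $\Delta$ and whose general
member is a section of some $W_s\ra B_s$. They are proper over $\Delta$.
For very general $s$, every section of $W_s\ra B_s$ belongs to some
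$\cD_l$, and sections are dense in the fiber of each $\cD_l$ over $s$.

\begin{lemm}
\label{lemm:divisor}
Either the sections of $W_s\ra B_s$ are Zariski dense for very general $s$,
or there is a divisor $\Sigma\subset\cW$, flat over $\Delta$, that contains
all members of all the $\cD_l$.
\end{lemm}

\begin{proof}
The members of $\cD_l$ sweep out an irreducible closed analytic subset
$\cZ_l\subset\cW$. Fix $k$, and consider the direct image of $\cA^k$ on
$\Delta$. The subsheaves of elements vanishing on
$\cZ_1\cup\cdots\cup\cZ_l$ are saturated and decrease with $l$, so they
stabilize. For very general $s$ the formation of all these sheaves, for all
$k$ and $l$, commutes with restriction to $W_s$.

Suppose the sections of $W_s\ra B_s$ are not dense for one such $s$. Since
$\cA$ is big on $W_s$, a nonzero element of some $H^0(W_s,\cA^k)$ vanishes
on all of them. The stable subsheaf is then nonzero. Take the divisor of a
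nonzero global element, and discard its components lying in fibers.
\end{proof}

\begin{theo}
\label{theo:dense}
Assume that there is a curve $C\subset X$ which is constant in $Y_1$, meets
$Z_2$, and satisfies $H\cdot C<2d$. Then for very general $s$ the sections
of $W_s\ra B_s$ are Zariski dense.
\end{theo}

\begin{proof}
Suppose not, and let $\Sigma$ be as in Lemma~\ref{lemm:divisor}. We will
show that $\Sigma$ contains families of sections whose dimension is too
large for their degree.

Let $S\subset Y_1$ be the divisor associated with $C$. Choose
$z\in C\cap Z_2$, and let $\sigma'=\{z\}\times\bP^1\subset Y_2$. For
$m\ge1$, let $P_m$ be the space of maps $f:\bP^1\ra C$ of degree $m$ with
$f(0)=z$, whose graph avoids the finitely many points over which
$S\ra C\times\bP^1$ is not an isomorphism. It is smooth and irreducible of
dimension $2m$. The graph of $f$ lifts to a section $\sigma_f\subset S$ of
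$\pi_1$. Put
$$\Gamma_f=\sigma_f\cup_z\sigma'\subset W_0.$$
Since $-K_{Y_1}\cdot\sigma_f=1$, the normal bundle of $\sigma_f$ in $Y_1$
has degree $-1$. Its normal bundle in $S$ has degree $2m$. Thus
\begin{equation}
\label{eq:degrees}
S\cdot\sigma_f=-2m-1,\qquad \cH\cdot\Gamma_f=m\,(H\cdot C)+c,
\end{equation}
where the second formula is computed on $C\times\bP^1$ and $c$ does not
depend on $m$.

\smallskip
{\em Step 1: attaching rational curves.}
Two distinct graphs of degree $m$ have intersection number $2m$. So
$f\in P_m$ is determined by its values at $2m$ distinct nonzero points
$b_1,\ldots,b_{2m}$. The map
$$(f,b_1,\ldots,b_{2m})\mapsto(\sigma_f(b_1),\ldots,\sigma_f(b_{2m}))$$
is then an injective holomorphic map between manifolds of dimension $4m$,
hence open. By Corollary~\ref{coro:teeth}, the following holds for a
Euclidean dense set of $f\in P_m$. There are smooth rational curves
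$R_1,\ldots,R_{2m}$ in distinct smooth fibers $X_{b_i}$, $b_i\ne0$, such
that $[R_i]\notin\Lambda_1$ and $R_i$ meets $S$ transversally at
$\sigma_f(b_i)$. We may require the $b_i$ to avoid any given finite set. By
Corollary~\ref{coro:finite}, applied to $\Sigma\cap Y_1$, we may therefore
assume $R_i\not\subset\Sigma$. The curve
$$\Gamma=\Gamma_f\cup R_1\cup\cdots\cup R_{2m}$$
is connected and nodal, of arithmetic genus zero.

\smallskip
{\em Step 2: $\Gamma$ does not move in $W_0$.}
Let $\Gamma'\subset W_0$ be a small deformation of $\Gamma$. Its components
in $Y_1$ form a cycle close to $\sigma_f+\sum R_i$. The curve $\sigma_f$ is
a connected component of the intersection of $\sigma_f\cup\bigcup R_i$ with
$S$. By (\ref{eq:degrees}) and transversality, its contribution to the
intersection number is
$$S\cdot\sigma_f+2m=-1.$$
This local contribution is preserved under small deformations, while proper
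intersections contribute positively. So a component of $\Gamma'$ lies in
$S$. It is close to $\sigma_f$, the only component of $\Gamma$ in $S$, and
is therefore the graph of a map $f'$ of degree $m$.

The remaining components of $\Gamma'$ are small deformations of the
disjoint curves $R_i$ and $\sigma'$, and each meets the graph of $f'$. The
curve $R_i$ cannot leave its fiber, by Proposition~\ref{prop:NL}, and it is
rigid in that fiber. Since $R_i\cap S$ is finite, $f'(b_i)=f(b_i)$. The
curve $\sigma'$ has negative intersection with $Z_2\times\bP^1$, so it
deforms only to curves $\{z'\}\times\bP^1$ with $z'\in Z_2$. Here
$z'=f'(0)$ lies in the finite set $C\cap Z_2$, so $z'=z$. Hence $f'=f$ and
$\Gamma'=\Gamma$.

\smallskip
{\em Step 3: $\Gamma_f$ is a limit of sections.}
By (\ref{eq:chi}) and Step 2, $\Gamma$ moves in a one-parameter family that
leaves $W_0$. A general member has degree one over $B_s$, so exactly one of
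its components is a section. These sections lie in $\Sigma$.

Their limit is a subcurve of $\Gamma$ that dominates both components of
$B_0$, so it contains $\Gamma_f$. It contains no $R_i$, because
$R_i\not\subset\Sigma$. It has no embedded points, because its Euler
characteristic is $1=\chi(\cO_{\Gamma_f})$. So the limit is $\Gamma_f$, and
$[\Gamma_f]$ lies in some $\cD_l$.

This holds for a dense set of $f$, and the $\cD_l$ form a locally finite
collection of closed analytic sets. So a single $\cD_l$ contains
$[\Gamma_f]$ for all $f\in P_m$. It dominates $\Delta$, so its dimension is
at least $2m+1$.

Now fix a very general $s$. We have shown that for every $m\ge1$ the
fibration $W_s\ra B_s$ has an irreducible family of sections of dimension
at least $2m$ and of $\cH$-degree $m\,(H\cdot C)+c$.

\smallskip
{\em Step 4: comparing degrees.}
Such a family sweeps out one of the finitely many irreducible components
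$D$ of $\Sigma\cap W_s$. Fix a resolution $\widetilde D$ of each; it is a
smooth Moishezon surface, hence projective. A general member of the family
lifts to a smooth rational curve $\sigma\subset\widetilde D$ that moves
with at least $2m$ parameters. Thus $\sigma^2\ge2m-1$.

Let $\Phi$ be the fiber class of $\widetilde D\ra B_s$, and put
$e=\cH\cdot\Phi$. A very general fiber of $W_s\ra B_s$ has N\'eron-Severi
group $\bZ H$, so $e\ge2d$. Since $(\cH-e\sigma)\cdot\Phi=0$, the Hodge
index theorem gives $(\cH-e\sigma)^2\le0$ on $\widetilde D$. Therefore
$$m\,(H\cdot C)+c=\cH\cdot\sigma\ge
\frac e2\,\sigma^2+\frac{(\cH|_{\widetilde D})^2}{2e}\ge d(2m-1)-c',$$
with $c'$ independent of $m$. For large $m$ this contradicts
$H\cdot C<2d$.
\end{proof}

\section{Construction of the examples}
\label{sect:examples}

\begin{theo}
\label{theo:degrees}
Let $\lambda$, $\mu$ and $d=11+q(\lambda)-q(\mu)$ be as in
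(\ref{eq:data}), and assume $1+\mu_7<2d$. Then the conclusion of
Theorem~\ref{theo:main} holds in degree $2d$.
\end{theo}

\begin{proof}
Take the blocks of Proposition~\ref{prop:makeblock}. By (\ref{eq:meet})
they satisfy the assumptions of Section~\ref{sect:smooth}. Since
$H\cdot C_7=1+\mu_7$, Theorem~\ref{theo:dense} applies with $C=C_7$.
Together with Proposition~\ref{prop:smooth}, it gives the required surface
over $\bC(\bP^1)$. Pulling back along a nonconstant rational function on
$B$ preserves all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The products $\langle\omega_i,\omega_j\rangle$ are the entries of the
inverse Cartan matrix \cite{Bou}, and
$q(\mu+\nu)=q(\mu)+q(\nu)+\langle\mu,\nu\rangle$. This yields the values of
$q(\omega_i)$ and $q(\omega_i+\omega_j)$ below. Those allowed for
$q(\lambda)$ are in bold.
$$
\begin{array}{c|r|rrrrrrrr}
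i & q(\omega_i) & j=1&2&3&4&5&6&7&8\\
\hline
1& 48&100&125&153&208&176&144&112&80\\
2& 72&&\mathbf{152}&\mathbf{180}&\mathbf{237}&\mathbf{204}&\mathbf{171}&138&105\\
3& 98&&&\mathbf{210}&\mathbf{268}&\mathbf{234}&\mathbf{200}&166&132\\
4&150&&&&\mathbf{330}&\mathbf{294}&\mathbf{258}&222&186\\
5&120&&&&&\mathbf{260}&\mathbf{225}&190&155\\
6& 90&&&&&&\mathbf{192}&158&124\\
7& 60&&&&&&&126&93\\
8& 30&&&&&&&&62
\end{array}
$$
We use five more values:
\begin{gather*}
q(\omega_1+\omega_7+\omega_8)=147,\quad q(\omega_6+2\omega_8)=160,\quad
q(\omega_2+3\omega_8)=177,\\
q(\omega_3+\omega_7+\omega_8)=203,\quad q(\omega_2+\omega_3+\omega_8)=217.
\end{gather*}
For each $d\le129$, the next table gives a value $q(\mu)$ from these lists
such that $q(\mu)+d-11$ is a bold entry.
$$
\begin{array}{c|rrrrrrrrrr}
d & \multicolumn{10}{c}{q(\mu)}\\
\hline
1\text{--}10    &210&180&200&217&158&176&204&155&260&153\\
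11\text{--}20   &152&203&150&222&176&166&186&203&144&171\\
21\text{--}30   &190&160&180&158&138&210&155&208&153&152\\
31\text{--}40   &132&150&158&237&176&155&126&125&124&171\\
41\text{--}50   &150&237&120&138&158&190&144&155&166&132\\
51\text{--}60   &112&217&138&225&166&126&125&105&132&155\\
61\text{--}70   &150&120&100&147& 98&125&124&153&152& 93\\
71\text{--}80   &120&176& 90&171&204&160&105&125&112&225\\
81\text{--}90   &155&100& 80& 98&126&105&124&160& 93&125\\
91\text{--}100  & 72& 90& 98&177&120&125&124& 93&112&171\\
101\text{--}110 & 62& 80& 60&132& 98&105&138&171&112& 72\\
111\text{--}120 & 80&124& 90&155& 48&105& 98& 93& 72& 62\\
121\text{--}129 & 90& 60& 80&112& 90&153&144& 93& 62&
\end{array}
$$
Every $\mu$ used has $\mu_7\le2$, so $1+\mu_7<2d$ when $d\ge2$. For $d=1$
we have $\mu=2\omega_3$ and $\mu_7=0$. Thus Theorem~\ref{theo:degrees}
applies in all cases.
\end{proof}

Larger degrees arise in the same way. For example, $\lambda=2\omega_4$ with
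$\mu=\omega_7,\omega_1,\omega_8,0$ gives $2d=562,586,622,682$.

\section{Limitations}
\label{sect:limit}

One would like examples in every degree, with $B$ allowed to depend on the
degree, and ultimately potential density for all K3 surfaces over $\bC(B)$.
We prove neither. Theorem~\ref{theo:degrees} yields only finitely many
degrees, and we have no example of degree $260$.

Gluing more than two pencils is not an immediate remedy. For a K3 fibration
over a curve of genus $g$, a section on which the relative canonical class
has degree $\ell$ has expected dimension $2-2g-\ell$. The pencils of
\cite{HT} have $(g,\ell)=(0,1)$, and our threefolds have $(g,\ell)=(0,2)$.
Each further pencil would raise $\ell$ by one, and the estimate
(\ref{eq:chi}) would no longer force curves to deform.

Finally, the curves $Z_i$ and the parameter $s$ are chosen outside
countable sets. As in \cite{HT}, the argument therefore does not provide
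examples over $\bar{\bQ}(B)$.

\end{document}
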